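\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Nonseparating spheres and knots with simple Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be an $L$--space. We show that the rationally null-homologous knots in $Z\#(\#^nS^1\times S^2)$ with simple knot Floer homology are exactly the connected sums of such knots in $Z$ with Borromean knots and unknots. The proof uses the homological action on sutured Floer homology to locate a Borromean summand in the JSJ decomposition of the exterior. We also show that in a connected sum of lens spaces, a knot with simple Floer homology which is homologous to a sum of cores, one from each summand, is a connected sum of cores.
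\end{abstract}

\section{Introduction}

A rationally null-homologous knot $K$ in a closed oriented $3$--manifold $Y$ defines a filtration on the Heegaard Floer complex of $Y$ \cite{OSzKnot,OSzRat}. With coefficients in $\F=\Z/2\Z$, this gives
$$\dim\HFK(Y,K)\ge\dim\HF(Y).$$
The knot is {\it Floer simple} if the two dimensions agree. Interest in classifying these knots comes largely from the work of Hedden \cite{Hed} and Rasmussen \cite{Ras}, who showed that a classification in lens spaces would decide the Berge conjecture.

Few cases are understood. In $S^3$ there is only the unknot \cite{OSzGenus}. In $Y_n=\#^n(S^1\times S^2)$ there are also the Borromean knots. The {\it Borromean knot} $B_k\subset Y_{2k}$ is the binding of the open book whose page is a genus $k$ surface with one boundary component and whose monodromy is the identity. Ni \cite{NiAction} proved that these account for all null-homologous Floer simple knots in $Y_n$. Baldwin and Vela-Vick \cite{BVV} showed that a fibered null-homologous knot can be Floer simple only in the manifolds $Y_n$; see also Hedden and Watson \cite{HW}. Binns \cite{Binns} treated knots in sutured manifolds, following work of Li, Xie and Zhang \cite{LXZ} in the instanton setting. Recently Chen \cite{Chen} proved that an irreducible manifold with nonzero Thurston norm contains no nontrivial Floer simple knot.

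These results leave open what happens when a homologically nontrivial knot meets nonseparating spheres. We answer this when the rest of the manifold is an $L$--space, that is, a rational homology sphere $Z$ with $\dim\HF(Z)=|H_1(Z)|$. Below, $O$ denotes the unknot.

\begin{thm}\label{thm:Main}
Let $Z$ be an $L$--space and let $K\subset Z\#Y_n$ be a rationally null-homologous knot. Then $K$ is Floer simple if and only if
$$(Z\#Y_n,K)\cong(Z,K')\,\#\,(Y_{2k},B_k)\,\#\,(Y_{n-2k},O)$$
for some integer $0\le k\le\frac n2$ and some Floer simple knot $K'\subset Z$.
\end{thm}

So the classification problem in $Z\#Y_n$ is equivalent to the problem in $Z$, for every $L$--space and in every torsion homology class. Ni's theorem is the case $Z=S^3$. Since the exterior of $B_k$ contains a nonseparating torus when $k>0$, we get the following.

\begin{cor}
Let $Z$ be an $L$--space, and suppose $Z\#Y_n$ contains a Floer simple knot with irreducible exterior. Then $n$ is even. If the exterior is hyperbolic, then $n=0$.
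\end{cor}

Ni's argument first shows that $K$ is fibered, and then that the fundamental group of the fiber maps isomorphically to $\pi_1(Y_n)$. Neither statement holds in our setting: Floer simple knots in lens spaces need not be fibered \cite{GL}, and their genus is not controlled by the fundamental group. We take from \cite{NiAction} the homological action and the analysis of its kernel in the extreme Alexander grading, and then proceed in three steps.

First, comparing this analysis with the Reidemeister torsion, we show that the triple intersection of two closed surfaces with a rational Seifert surface defines a unimodular form on $H_2$ of the exterior. Second, this form forces a Seifert piece of positive genus into the JSJ decomposition. The regular fiber $f$ of this piece is an unknot in the ambient manifold, and its linking number with $K$ is $\pm1$. Third, we show that $f$ is a meridian of $K$. Twisting along $f$ does not change the rank of twisted Floer homology. The Euler characteristic leaves no room for additional generators, so the genus stays bounded under twisting, and this can only happen for a meridian.

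\subsection{Knots in connected sums of lens spaces}

A {\it core} of a lens space is the core of a solid torus in a genus one Heegaard splitting. Cores are Floer simple, hence so are their connected sums. The group-theoretic part of Ni's argument can be adapted to these knots.

\begin{thm}\label{thm:Cores}
Let $L_1,\dots,L_h$ be lens spaces other than $S^3$ and $S^1\times S^2$, and let $C_i\subset L_i$ be an oriented core. If $K\subset L_1\#\cdots\#L_h$ is Floer simple and homologous to $C_1\#\cdots\#C_h$, then $K$ is a connected sum of cores.
\end{thm}

The rational genus of these knots is unbounded as $h$ grows. The two theorems together give complete lists in some manifolds.

\begin{cor}\label{cor:List}
Let $Z$ be the connected sum of at most two manifolds, each of which is $\mathbb RP^3$, $L(3,1)$, $L(3,2)$ or $L(5,2)$. Then every Floer simple knot in $Z\#Y_n$ is a connected sum of cores, Borromean knots and unknots.
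\end{cor}

\begin{rem}
We do not classify Floer simple knots in a general lens space. In particular we do not prove the conjecture of \cite{BGH,Hed,Ras} that they all have grid number one, nor the Berge conjecture; see \cite{Baker,SS} for partial results. The hypothesis that $Z$ is an $L$--space is used in an essential way in Section~3, and we do not know whether Theorem~\ref{thm:Main} holds without it.
\end{rem}

In Section~2 we collect what we need about the sutured Floer homology of a knot exterior. In Section~3 we study the intersection form of closed surfaces. Theorem~\ref{thm:Main} is proved in Section~4, and Theorem~\ref{thm:Cores} and Corollary~\ref{cor:List} in Section~5.

\section{Sutured Floer homology of a knot exterior}

Let $M$ be a compact connected oriented $3$--manifold whose boundary is a torus. Let $\mu$ be a slope on $\partial M$, and let $\gamma$ consist of two sutures of slope $\mu$. When $M$ is the exterior of $K\subset Y$ and $\mu$ is the meridian, $SFH(M,\gamma)=\HFK(Y,K)$ \cite{Ju1}.

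The group $SFH(M,\gamma)$ splits over $\mathrm{Spin}^c(M,\gamma)$, an affine space over $H_1(M)$. Its {\it support} is the set of relative Spin$^c$ structures with nonzero summand. A class $\psi\in H^1(M;\Q)$ gives a function on $\mathrm{Spin}^c(M,\gamma)$, defined up to a constant. The {\it breadth} of $\psi$ is the difference between its largest and smallest values on the support. We write $x_M$ for the Thurston norm on $H^1(M;\Q)$.

\subsection{The homological action and twisted coefficients}

Let $\zeta\in H_1(M,\partial M)$ be represented by a relative $1$--cycle on a Heegaard surface. Ni \cite{NiAction} defines an endomorphism $A_\zeta$ of $SFH(M,\gamma)$ by counting each rigid holomorphic disk $\mathcal D$ with weight $\zeta\cdot\partial_\alpha\mathcal D$. It preserves relative Spin$^c$ structures.

Giving $\mathcal D$ the weight $T^{\,\zeta\cdot\partial_\alpha\mathcal D}$ instead defines a differential over the universal Novikov field of $\F$, with variable $T$. We denote the resulting twisted homology by $SFH(M,\gamma;\zeta)$. The twisted complex has the same generators as the untwisted one. It is defined over $\F[T^{\pm1}]$, and setting $T=1$ recovers the untwisted complex. So the two groups have the same Euler characteristic in each relative Spin$^c$ structure, and
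\begin{equation}\label{eq:Semi}
\dim SFH(M,\gamma;\zeta)\le\dim SFH(M,\gamma).
\end{equation}

Call a properly embedded oriented surface $S\subset M$ {\it good} if it is incompressible and Thurston norm minimizing, has no closed components, and $\partial S$ is a nonempty union of coherently oriented parallel curves of slope different from $\mu$. If $M$ is irreducible and $\psi\in H^1(M;\Z)$ has $\psi(\mu)\ne0$, then $\psi$ is dual to the disjoint union of a good surface and a closed surface, the union being norm minimizing.

\begin{lem}\label{lem:Extreme}
Suppose $M$ is irreducible and is not a solid torus. Let $S$ be a good surface, with dual class $\psi$.
\begin{enumerate}
\item The breadth of $\psi$ is $x_M(\psi)+|\psi(\mu)|$. The same is true of its breadth on the support of $SFH(M,\gamma;\zeta)$, for any $\zeta$.
\item For each of the two extreme values of $\psi$ on the support, there are an element $v\in SFH(M,\gamma)$, lying in a single relative Spin$^c$ structure where this value is attained, and a linear map $\pi\co SFH(M,\gamma)\to\F$, such that
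$$\pi(v)=1,\qquad A_\zeta v=0,\qquad\pi\circ A_\zeta=0\qquad\text{for all }\zeta.$$
\end{enumerate}
\end{lem}
\begin{proof}
Decomposing $(M,\gamma)$ along $S$ gives the sutured manifold complementary to $S$, which is taut. The decomposition is well-groomed, because $S$ meets each annulus $R_\pm(\gamma)$ in coherently oriented parallel arcs. By Gabai's theorem \cite{Gabai}, in the form given in \cite[Section~8]{Ju2}, it can be continued to a well-groomed hierarchy ending in a union of product balls.

By Juh\'asz's decomposition theorem \cite{Ju2} and adjunction inequality \cite{Ju3}, each decomposition picks out a direct summand, and the first one picks out the summand at an extreme value of $\psi$. Using $-S$ gives the other extreme value, and the two values differ by $-\chi(S)+|\psi(\mu)|$. The last manifold in the hierarchy has Floer homology $\F$, so both summands are nonzero.

Composing the inclusions and the projections, we get maps
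$$\iota\co\F\to SFH(M,\gamma),\qquad\pi\co SFH(M,\gamma)\to\F,\qquad\pi\circ\iota=\mathrm{id}.$$
They commute with the homological action by \cite[Theorem~1.1]{NiAction}, and the action is zero for a union of balls. Take $v$ to be a component of $\iota(1)$ on which $\pi$ is nonzero. This proves (2); it is the argument of \cite[Corollary~3.3]{NiAction}.

The proof of \cite[Theorem~1.1]{NiAction} matches the rigid disks before and after a decomposition, preserving the numbers $\zeta\cdot\partial_\alpha\mathcal D$. It therefore identifies the twisted complexes too. So the twisted homology is also nonzero at both extreme values of $\psi$. By (\ref{eq:Semi}), which holds in each relative Spin$^c$ structure, it vanishes beyond them. This completes (1).
\end{proof}

The next lemma is the sutured form of an argument of Ai and Peters \cite{AP}; see also \cite{AN,NiSphere}.

\begin{lem}\label{lem:Twist}
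Let $R$ be a torus in the interior of $M$, and let $f\subset R$ be an essential simple closed curve, with meridian $m$ and with the longitude determined by $R$, also denoted $f$. Let $\eta$ be a closed curve in $M\setminus f$ with $\eta\cdot R\neq0$. Let $M_j$ be obtained from $M$ by surgery on $f$ with slope $m+jf$. Then $\dim SFH(M_j,\gamma;\eta)$ is independent of $j\in\Z$.
\end{lem}
\begin{proof}
Let $M_\infty$ be the result of surgery with slope $f$. The twisted Floer homology groups of $M_j$, $M_{j+1}$ and $M_\infty$ form an exact triangle. This is the surgery triangle twisted by a curve in the complement of the surgery knot \cite{AP}, with the disks required to miss the second basepoint as well; compare \cite{GW} for the sutured version without twisting.

In $M_\infty$ the torus $R$ compresses to a sphere whose intersection number with $\eta$ is $e=\eta\cdot R\ne0$. So $M_\infty$ has an $S^1\times S^2$ summand, and its twisted complex has as a tensor factor the two-term complex with differential $1-T^{e}$. Hence its homology is zero.
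\end{proof}

\subsection{The Euler characteristic}

For an element $e$ of an integral group ring, let $\|e\|$ be the sum of the absolute values of its coefficients. We write $\doteq$ for equality up to sign and multiplication by a group element.

Let $N$ be the exterior of a link one of whose components has meridian $\mu$, and assume $\mu$ has infinite order in $H_1(N)$. Let $A\subset\partial N$ be an annulus with core $\mu$. The pair $(N,A)$ collapses to a relative CW complex with equally many $1$--cells and $2$--cells and no other cells. Its boundary map in the maximal abelian cover is a square matrix $\mathbf B_N$ over $\Z[H_1(N)]$, and
\begin{equation}\label{eq:Det}
\det\mathbf B_N\doteq(1-\mu)\,\tau(N),
\end{equation}
where $\tau(N)$ is the maximal abelian torsion. We use three known facts.
\begin{itemize}
\item For a knot exterior $M$, the graded Euler characteristic of $SFH(M,\gamma)$ is $\det\mathbf B_M$, up to $\doteq$ (Friedl, Juh\'asz and Rasmussen \cite{FJR}).
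\item If $b_1(N)\ge2$, then $\tau(N)\in\Z[H_1(N)]$ (Turaev \cite{Tur}).
\item If $N'$ is obtained by filling one boundary component of $N$, and the core $c$ of the filling has infinite order in $H_1(N')$, then $(1-c)\,\tau(N')$ is the image of $\tau(N)$, up to $\doteq$ \cite{Tur}.
\end{itemize}

\begin{lem}\label{lem:Order}
Let $Z$ be a rational homology sphere and let $K\subset Y=Z\#Y_n$ be a rationally null-homologous knot with meridian $\mu$. Let $U\subset Y\setminus K$ be either empty or a knot bounding a disk in $Y$, and let $r\in\{0,1\}$ be its number of components. Let $N$ be the exterior of $K\cup U$. Let $\rho\co H_1(Y\setminus U)\to\C^*$ be a character, and let $\varphi\in H^1(N;\Q)$. Then the function of $u$ obtained by evaluating $\det\mathbf B_N$ at the character
$$h\mapsto\rho(h)\,e^{u\varphi(h)}$$
vanishes to order at least $n+r$ at $u=0$. If $\rho$ is nontrivial on $H_1(Z)$, the order is at least $n+r+1$.
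\end{lem}
\begin{proof}
The order is at least the dimension of the cokernel of the matrix at $u=0$, which is $H_1(N,A;\rho)$. Attaching a $2$--handle along $A$ produces the exterior of $U$ with a ball removed. This space is homotopy equivalent to the wedge of a punctured copy $Z^\circ$ of $Z$ with $n+r$ circles and some $2$--spheres. By excision,
$$H_1(N,A;\rho)\cong H_1(Z^\circ,\mathrm{pt};\rho)\oplus\C^{\,n+r}.$$
If $\rho$ is nontrivial on $H_1(Z)$, then $H_0(Z^\circ;\rho)=0$, so $H_1(Z^\circ,\mathrm{pt};\rho)$ surjects onto $H_0(\mathrm{pt};\rho)=\C$.
\end{proof}

\section{The intersection form of closed surfaces}

Throughout this section, $Z$ is an $L$--space, $Y=Z\#Y_n$ with $n>0$, and $K\subset Y$ is a Floer simple knot with irreducible exterior $M$. Since $b_1(M)=n+1\ge2$, the manifold $M$ is not a solid torus.

Let $G=H_1(Z)$. We have $H_1(Y)=G\oplus\Z^n$ and an exact sequence
$$0\to\Z\mu\to H_1(M)\to H_1(Y)\to0.$$
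Let $H_0\subset H_1(M)$ be the preimage of $G$. Fix $\varphi\in H^1(M;\Q)$ with $\varphi(\mu)=1$. Every element of $H_0$ is rationally a multiple of $\mu$, so
\begin{equation}\label{eq:H0}
\psi|_{H_0}=\psi(\mu)\,\varphi|_{H_0}\qquad\text{for all }\psi\in H^1(M;\Q).
\end{equation}
An element of $H_0$ is determined by its image in $G$ and its value under $\varphi$.

The inclusion identifies $H_2(M)$ with $H_2(Y)\cong\Z^n$. The intersection product $H_2(Y)\times H_2(Y)\to H_1(Y)$ is zero, because $H_2(Y)$ has a basis of disjoint spheres. Hence for $\alpha,\beta\in H_2(M)$ we can write
$$\alpha\cap\beta=\omega(\alpha,\beta)\,\mu\in H_1(M).$$
This defines an integral skew-symmetric form $\omega$ on $H_2(M)$.

\subsection{The extreme Alexander grading}

The group $\HF(Y,\mathfrak s)$ is zero unless $\mathfrak s$ is torsion. For torsion $\mathfrak s$ it is a free module of rank one over $\Lambda^*(H_1(Y)/\mathrm{Tors})\otimes\F$, and its Maslov gradings form $n+1$ consecutive values. In particular $\dim\HFK(Y,K)=2^n|G|$.

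As $K$ is Floer simple, the spectral sequence from $\HFK(Y,K,\mathfrak s)$ to $\HF(Y,\mathfrak s)$ collapses for every $\mathfrak s$. So we can identify $\mathrm{Spin}^c(M,\gamma)$ with $H_1(M)$ in such a way that the support lies in $H_0$. The torsion Spin$^c$ structures of $Y$ are then labelled $\mathfrak s_g$, $g\in G$. Up to a sign and a shift, the Alexander grading is $\varphi$.

\begin{lem}\label{lem:Window}
For each $g\in G$, the Alexander gradings of $\HFK(Y,K,\mathfrak s_g)$ are contained in a set of the form $\{a,a+1,\dots,a+n\}$.
\end{lem}
\begin{proof}
Take a doubly pointed diagram with basepoints $w,z$. The generators with $\mathfrak s_w=\mathfrak s_g$ all have the same $\mathfrak s_z$, which is also torsion. They therefore carry two relative $\Z$--gradings $\mathrm{gr}_w$ and $\mathrm{gr}_z$. Up to a constant, $\mathrm{gr}_w-\mathrm{gr}_z$ is twice the Alexander grading. The spectral sequences for $w$ and for $z$ both collapse, so each of $\mathrm{gr}_w$ and $\mathrm{gr}_z$ varies by exactly $n$ on $\HFK(Y,K,\mathfrak s_g)$. Thus the Alexander grading varies by at most $n$. Its values on these generators differ by integers.
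\end{proof}

The following lemma extends the reasoning in \cite[Section~4]{NiAction} to knots which may not be fibered.

\begin{lem}\label{lem:RankOne}
There is $g\in G$ such that the nonzero summand of $\HFK(Y,K,\mathfrak s_g)$ of lowest Alexander grading is one-dimensional.
\end{lem}
\begin{proof}
Choose a good surface. By (\ref{eq:H0}) and Lemma~\ref{lem:Extreme}(2), we get $v$ and $\pi$ with $v$ in the lowest Alexander grading of $\HFK(Y,K)$. Suppose $v$ lies over $\mathfrak s_g$, and let $V$ be the summand of $\HFK(Y,K,\mathfrak s_g)$ in this grading.

The action of $\zeta\in H_1(Y)$ on $\widehat{CF}(Y,\mathfrak s_g)$ is filtered, and its associated graded map is $A_\zeta$. Since the spectral sequence collapses, $V$ is a submodule of $\HF(Y,\mathfrak s_g)$. In a free module of rank one over an exterior algebra, the common kernel of the generators is one-dimensional. Hence $v$ spans this kernel.

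Suppose $y\in V$ is not a multiple of $v$. Take a nonzero product $A_{\zeta_1}\cdots A_{\zeta_l}\,y$ with $l$ maximal. Then $l\ge1$, and the product lies in the common kernel, so it equals $v$. This contradicts $\pi(v)=1$ and $\pi\circ A_{\zeta_1}=0$.
\end{proof}

\subsection{Unimodularity}

Let $E\in\Z[H_0]$ be the graded Euler characteristic of $\HFK(Y,K)$. For any $e=\sum e(h)\,h\in\Z[H_0]$ and $g\in G$, put
$$e_g(u)=\sum_{h\mapsto g}e(h)\exp(u\varphi(h)).$$
The functions $e_g$, $g\in G$, determine $e$.

\begin{prop}\label{prop:Unimodular}
The form $\omega$ is unimodular. After changing the sign of $E$ if necessary, there are rational numbers $a_g$ such that
$$E_g(u)=e^{a_gu}(e^u-1)^n\qquad\text{for all }g\in G.$$
In particular, $\|E\|=2^n|G|=\dim\HFK(Y,K)$.
\end{prop}
\begin{proof}
Extend each character $\chi$ of $G$ to $H_1(Y)$ by making it trivial on $\Z^n$. By Lemma~\ref{lem:Order},
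\begin{equation}\label{eq:Nontrivial}
\sum_g\chi(g)E_g(u)=O(u^{n+1})\qquad\text{if }\chi\ne1.
\end{equation}

Now evaluate $\mathbf B_M$ at $e^{u\varphi}$, and expand the result as $\mathbf B_0+u\mathbf B_1+O(u^2)$. The integer matrix $\mathbf B_0$ has kernel $H_2(M,A)\cong H_2(M)$ and cokernel $H_1(M,A)\cong G\oplus\Z^n$. The map from the kernel to the rational cokernel induced by $\mathbf B_1$ is, up to sign, the cap product with $\varphi$. Under the unimodular pairing of $H_1(Y)/\mathrm{Tors}$ with $H_2(Y)$, this map becomes the form $\pm\varphi(\alpha\cap\beta)=\pm\omega(\alpha,\beta)$. Putting $\mathbf B_0$ in Smith normal form, we find
\begin{equation}\label{eq:Trivial}
\sum_gE_g(u)=c\,|G|\,u^n+O(u^{n+1}),\qquad c=\pm\det\omega.
\end{equation}

Fourier inversion on $G$ turns (\ref{eq:Nontrivial}) and (\ref{eq:Trivial}) into
$$E_g(u)=c\,u^n+O(u^{n+1})\qquad\text{for every }g.$$
By Lemma~\ref{lem:Window}, $E_g$ is an exponential $e^{a_gu}$ times a polynomial in $e^u$ of degree at most $n$. It follows that $E_g=c\,e^{a_gu}(e^u-1)^n$.

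Take $g$ as in Lemma~\ref{lem:RankOne}. The coefficient of $E_g$ in the lowest Alexander grading of $\HFK(Y,K,\mathfrak s_g)$ is $\pm1$. So $E_g\ne0$, and this coefficient is one of the two extreme coefficients of $E_g$. Therefore $c=\pm1$.
\end{proof}

\begin{cor}\label{cor:NormZero}
The Thurston norm $x_M$ vanishes on the classes dual to $H_2(M)$. These are the classes which vanish on $\mu$.
\end{cor}
\begin{proof}
Let $\psi\in H^1(M;\Z)$ with $\psi(\mu)\neq0$, and let $R$ be a closed component of a norm minimizing surface dual to $\psi$. Then $\psi|_R=0$, so
$$\psi(\mu)\,\omega(R,\beta)=\psi(R\cap\beta)=0\qquad\text{for all }\beta\in H_2(M).$$
By Proposition~\ref{prop:Unimodular}, $R$ is null-homologous and can be discarded. Thus $\psi$ is dual to a good surface.

Let $b$ be the breadth of $\varphi$. By Lemma~\ref{lem:Extreme}(1) and (\ref{eq:H0}), $x_M(\psi)\le b\,|\psi(\mu)|$. If $\theta(\mu)=0$, we conclude that $x_M(\varphi+l\theta)\le b$ for all $l\in\Z$. Hence $x_M(\theta)=0$.
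\end{proof}

\section{Knots in $Z\#Y_n$}

We keep the hypotheses and notation of Section~3 until the proof of Theorem~\ref{thm:Main}. Let $P$ be a torus with one open disk removed, and let $a,b\subset P$ be simple closed curves meeting transversely in one point.

\subsection{A Seifert piece of positive genus}

\begin{lem}\label{lem:Seifert}
There is an embedding of $P\times S^1$ in the interior of $M$ with the following properties.
\begin{enumerate}
\item The torus $R_0=\partial P\times S^1$ is incompressible in $M$.
\item The fiber $f=\{\mathrm{pt}\}\times S^1$ can be oriented so that $[f]=\mu$ in $H_1(M)$.
\item A fiber on $R_0$ bounds a disk $D_0$ in $W=Y\setminus\mathrm{int}(P\times S^1)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Corollary~\ref{cor:NormZero} and the irreducibility of $M$, the group $H_2(M)$ is generated by incompressible tori. Since $\omega\ne0$, two such tori $R,R'$ have $\omega(R,R')\neq0$, and so they cannot be made disjoint. By the enclosing property of the JSJ decomposition \cite{Jaco}, they can be isotoped into the same Seifert piece $\Sigma$. As $\partial\Sigma\ne\emptyset$, we may take both to be vertical.

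Then $R\cap R'$ consists of regular fibers, so the regular fiber has infinite order in $H_1(M)$. This forces the base of $\Sigma$ to be orientable. The images of $R$ and $R'$ in the base have nonzero algebraic intersection number, so the base has positive genus. Choose a copy of $P$ in the interior of the base, missing the cone points. Its preimage is the required $P\times S^1$. The complement of $P$ in the base contains the boundary of the base, so $R_0$ is incompressible. This proves (1).

Let $R_a=a\times S^1$ and $R_b=b\times S^1$. Since $R_a\cap R_b=\pm f$, we have $[f]=w\mu$ for some $w\in\Z$. For $\beta\in H_2(M)$, the class $R_a\cap\beta$ is carried by $R_a$, so it has the form $k_1[a]+k_2[f]$. It is also a multiple of $\mu$. Intersecting with $R_b$ gives $k_1=0$. Thus $\omega(R_a,\beta)\in w\Z$ for all $\beta$. The class $[R_a]$ is primitive, because $b\cdot R_a=\pm1$, and $\omega$ is unimodular. So $w=\pm1$, proving (2).

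We claim that $f$ is null-homotopic in $Y$. The group $\pi_1(Y)$ is the free product of $\pi_1(Z)$ and $n$ copies of $\Z$. In a free product, the centralizer of a nontrivial element is either infinite cyclic or conjugate into a factor \cite{MKS}. In our case its image in $H_1(Y;\Q)$ therefore spans a subspace of dimension at most one. But $a$ and $b$ commute with $f$, and their intersections with $R_a$ and $R_b$ show that they are independent in $H_1(Y;\Q)$. The claim follows.

If $R_0$ were incompressible in $W$, then $\pi_1(P\times S^1)$ would inject into $\pi_1(Y)$, contrary to the claim. So some slope on $R_0$ bounds a disk in $W$, and the Dehn filling of $P\times S^1$ along this slope is a connected summand of $Y$. If the slope were not $f$, this summand would be Seifert fibered over a torus with at most one cone point, and $f$ would have infinite order in $\pi_1(Y)$. This proves (3).
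\end{proof}

\subsection{Twisting along the fiber}

So far $K$ meets $D_0$ algebraically once. We now show that we can arrange for it to do so geometrically.

From now on $f$ denotes a fixed fiber in $R_a$, lying over a point of $a\setminus b$. The union of $D_0$ and a vertical annulus is a disk $D\subset Y$ bounded by $f$. It induces the same framing on $f$ as $R_a$ does. Let $N=M\setminus\nu(f)$, let $m$ be the meridian of $f$, and let $\delta\in H^1(N;\Z)$ be dual to $D\cap N$. With suitable orientations,
$$\delta(m)=1,\qquad\delta(f)=\delta(\mu)=0,\qquad[f]=\mu\ \text{ in }H_1(N).$$
We identify $\ker\delta$ with $H_1(M)$, so that $H_1(N)=H_1(M)\oplus\Z m$.

Let $M_j$ be the filling of $N$ with slope $m+jf$. Then $H_1(M_j)$ is identified with $H_1(M)$, and $m$ maps to $-j\mu$. Let $X=W\setminus\nu(K)$. Each $M_j$ is obtained by gluing a copy of $P\times S^1$ to $X$ along $R_0$. In particular $M_j$ is irreducible, and $R_0$ is incompressible in $M_j$.

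Let $\eta=b\times\{\mathrm{pt}\}$. This curve misses $f$ and meets $R_a$ once. By Lemma~\ref{lem:Twist}, (\ref{eq:Semi}) and Proposition~\ref{prop:Unimodular},
\begin{equation}\label{eq:Bound}
\dim SFH(M_j,\gamma;\eta)=\dim SFH(M,\gamma;\eta)\le\|E\|\qquad\text{for all }j.
\end{equation}

\begin{lem}\label{lem:SameSupport}
For every $j$, the support of $SFH(M_j,\gamma;\eta)$ is a translate of the support of $E$.
\end{lem}
\begin{proof}
Let $E^{(j)}$ be the graded Euler characteristic of $SFH(M_j,\gamma;\eta)$. Write
$$\tau(N)=\sum_i\tau_i\,m^i,\qquad\tau_i\in\Z[H_1(M)].$$
The core of the filling $M_j$ is homologous to $\mu$. By (\ref{eq:Det}) and the filling formula,
$$E^{(j)}\doteq(1-\mu)\,\tau(M_j)\doteq\sum_i\tau_i\,\mu^{-ij}.$$
Normalize $\tau(N)$ so that $\sum_i\tau_i=E$. For large $j$ the summands $\tau_i\mu^{-ij}$ have disjoint supports, so (\ref{eq:Bound}) gives
$$\sum_i\|\tau_i\|=\|E^{(j)}\|\le\|E\|=\Big\|\sum_i\tau_i\Big\|.$$
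Therefore equality holds, and no cancellation occurs in the sum $\sum_i\tau_i$. In particular, the support of each $\tau_i$ is contained in the support of $E$.

Apply Lemma~\ref{lem:Order} with $U=f$, with the pullback of $\varphi$ to $N$, and with $\rho(h)=\chi(h)\,s^{\delta(h)}$. Here $\chi$ is a character of $G$, extended as before, and $s\in\C^*$ is arbitrary. After dividing by the factor $1-e^u$ in (\ref{eq:Det}), we see that
$$\sum_is^i\sum_g\chi(g)\,(\tau_i)_g(u)$$
is $O(u^n)$ for every $\chi$, and is $O(u^{n+1})$ when $\chi\ne1$. Since $s$ is arbitrary, the same is true for each $i$ separately. By Fourier inversion,
$$(\tau_i)_g(u)=c_i\,u^n+O(u^{n+1}),$$
where $c_i$ does not depend on $g$. The exponents in $(\tau_i)_g$ are among the $n+1$ exponents in $E_g$. Hence $(\tau_i)_g=c_iE_g$ for all $g$. That is, $\tau_i=c_iE$, and $c_i\in\Z$ because $E$ has a coefficient equal to $\pm1$.

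Now $\sum_i\|\tau_i\|=\|E\|$ shows that only one $c_i$ is nonzero, and that it is $\pm1$. Thus $E^{(j)}\doteq E$ for all $j$. By (\ref{eq:Bound}), the dimension of $SFH(M_j,\gamma;\eta)$ is at most $\|E^{(j)}\|$. So this group has the same support as its Euler characteristic.
\end{proof}

\begin{prop}\label{prop:Annulus}
There is an annulus in $X$ joining a fiber on $R_0$ to a meridian of $K$.
\end{prop}
\begin{proof}
Choose a good surface in $M_j$, and let $\psi_j$ be the rational multiple of its dual class with $\psi_j(\mu)=1$. By Lemma~\ref{lem:SameSupport} and (\ref{eq:H0}), the breadth of $\psi_j$ on the support of $SFH(M_j,\gamma;\eta)$ is a constant $b_0$ independent of $j$. Lemma~\ref{lem:Extreme}(1) then gives
$$x_{M_j}(\psi_j)\le b_0.$$

Since $\psi_j$ vanishes on $m+jf$, its restriction to $N$ has the form $\varphi_j-j\delta$, where $\varphi_j\in H^1(M;\Q)$ and $\varphi_j(\mu)=1$. By Corollary~\ref{cor:NormZero}, $x_M(\varphi_j)=x_M(\varphi)$. The Thurston norm is additive under cutting along incompressible tori \cite[Proposition~3.5]{EN}, so it does not increase on restriction from $M$ or $M_j$ to $X$. Hence
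$$|j|\,x_X(\delta|_X)\le x_X(\psi_j|_X)+x_X(\varphi_j|_X)\le b_0+x_M(\varphi).$$
As $j$ is arbitrary, $x_X(\delta|_X)=0$.

The class $\delta|_X$ is dual to $D_0\cap X$. Homologically, the boundary of this surface is one fiber on $R_0$ and one meridian on $\partial M$. Take a norm minimizing representative whose boundary consists of exactly these two curves. They lie on the same component, since $f$ is not null-homologous in $M$. This component has norm zero, so it is an annulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We have $\dim\HFK(Y_{2k},B_k)=2^{2k}$ \cite{OSzKnot}. The K\"unneth formula \cite{OSzRat} then shows that the knots in the statement are Floer simple.

For the converse we induct on $n$. There is nothing to prove when $n=0$. Write the exterior of $K$ as the connected sum of an irreducible manifold and a closed manifold. By the uniqueness of prime decompositions, this gives
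$$(Z\#Y_n,K)\cong(Z'\#Y_{n'},K)\,\#\,(Z''\#Y_{n-n'},O),$$
where $Z\cong Z'\#Z''$ and $K$ has irreducible exterior in $Z'\#Y_{n'}$. By the K\"unneth formula, $Z'$ is an $L$--space and $K$ is Floer simple in $Z'\#Y_{n'}$. So we may assume that the exterior is irreducible and $n>0$.

Cap off the annulus of Proposition~\ref{prop:Annulus} with a meridian disk of $K$. This gives a disk $D_1\subset W$ which is bounded by a fiber and meets $K$ once. A regular neighborhood of $(P\times S^1)\cup D_1$ is obtained from $P\times S^1$ by attaching a $2$--handle along the fiber, and $K$ meets it in the cocore of this handle. The boundary of the neighborhood is a sphere meeting $K$ twice. The summand it cuts off is the core of the Dehn filling of $P\times S^1$ along the fiber, which is $(Y_2,B_1)$. Thus
$$(Y,K)\cong(Y_2,B_1)\,\#\,(Y',K_1).$$
Here $Y'\cong Z\#Y_{n-2}$, and $K_1$ is rationally null-homologous. By the K\"unneth formula $K_1$ is Floer simple. The induction hypothesis applies to $K_1$, and $B_1\#B_{k-1}=B_k$.
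\end{proof}

\section{Knots in connected sums of lens spaces}

We use the following result of Ni and Wu \cite[Section~5]{NW}. For a Floer simple knot in an $L$--space, the Alexander gradings of the generators of $\HFK$ are differences of correction terms, and so they depend only on the homology class of the knot. The use of the Hopfian property below follows \cite{NiAction}.

\begin{proof}[Proof of Theorem~\ref{thm:Cores}]
Let $Z=L_1\#\cdots\#L_h$, $C=C_1\#\cdots\#C_h$ and $p_i=|H_1(L_i)|$. Then $\Gamma=\pi_1(Z)$ is the free product of the groups $\Z/p_i\Z$. Let $p$ be the order of $[C]=[K]$ in $H_1(Z)$.

The exterior $M$ of $K$ is irreducible. Otherwise $K$ would miss a nontrivial connected summand of $Z$. By the Kurosh subgroup theorem, $[K]$ would then project to zero in some $H_1(L_i)$, which is not the case.

The exterior of $C$ is Seifert fibered over a disk with cone points of orders $p_1,\dots,p_h$, and its regular fiber is the meridian. It fibers over the circle with a horizontal fiber of Euler characteristic
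$$p\Big(1-\sum_i\big(1-\tfrac1{p_i}\big)\Big)=p\,\chi(\Gamma).$$
Knot Floer homology detects the rational genus and fiberedness of knots with irreducible exterior \cite{NiFibred,Ju2,NW}. By the result of Ni and Wu, $M$ therefore fibers over the circle, with connected fiber $F$ and $\chi(F)=p\,\chi(\Gamma)$. If $h=1$, then $F$ is a disk and $K$ is a core. So assume $h\geq2$.

Let $\psi\co\pi_1(M)\to\Z$ be induced by the fibration, with $\psi(\mu)=p$. Reducing modulo $p$ gives a surjection $\Gamma\to\Z/p\Z$, which is given by the linking pairing with $[K]=[C]$. It is injective on each factor $\Z/p_i\Z$, since $C_i$ generates $H_1(L_i)$. So its kernel $\Gamma'$ is a free group, of rank
$$1-p\,\chi(\Gamma)=1-\chi(F).$$
The preimage of $\Gamma'$ in $\pi_1(M)$ is $\psi^{-1}(p\Z)$, which is generated by $\pi_1(F)$ and $\mu$. Hence $\pi_1(F)\to\Gamma'$ is a surjection between free groups of the same finite rank. Such groups are Hopfian \cite{MKS}, so this map is an isomorphism.

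It follows that the normal closure of $\mu$ in $\pi_1(M)$ meets $\pi_1(F)=\ker\psi$ trivially. So $\psi$ is injective on this normal closure, and every conjugate of $\mu$ equals $\mu$. The quotient $\pi_1(M)/\langle\mu\rangle=\Gamma$ has trivial center, so $\mu$ generates the center of $\pi_1(M)$.

By Waldhausen's theorem \cite{Wal}, $M$ has a Seifert fibration with regular fiber $\mu$. The base orbifold has one boundary component and fundamental group $\Gamma$, so it is a disk with $h$ cone points. There are $h-1$ disjoint vertical annuli which cut $M$ into solid tori, each containing one singular fiber. Capped off with meridian disks, these annuli become spheres that express $K$ as a connected sum of knots with solid torus exteriors. These knots are cores.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:List}]
By Theorem~\ref{thm:Main}, it suffices to consider a Floer simple knot $K\subset Z$. In each of the four listed lens spaces, every nonzero homology class is represented by an oriented core. So if $Z$ has two summands and $[K]$ is nonzero in both, Theorem~\ref{thm:Cores} applies.

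In the remaining cases $K$ is homologous to the unknot or to a core of a single summand. The Alexander gradings of such a knot differ from each other by less than one. By the result of Ni and Wu, the same holds for $K$. Write the exterior of $K$ as the connected sum of an irreducible manifold $M'$ and a closed manifold. If $M'$ were not a solid torus, Lemma~\ref{lem:Extreme}(1) would give two Alexander gradings differing by at least one. So $M'$ is a solid torus, and $K$ is the unknot or a core of a summand of $Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} Y. Ai, Y. Ni, {\it Two applications of twisted Floer homology}, Int. Math. Res. Not. (2009).

\bibitem{AP} Y. Ai, T. Peters, {\it The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Baker} K. Baker, {\it Small genus knots in lens spaces have small bridge number}, Algebr. Geom. Topol. 6 (2006).

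\bibitem{BGH} K. Baker, J. E. Grigsby, M. Hedden, {\it Grid diagrams for lens spaces and combinatorial knot Floer homology}, Int. Math. Res. Not. (2008).

\bibitem{BVV} J. Baldwin, D. S. Vela-Vick, {\it A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. 18 (2018).

\bibitem{Binns} F. Binns, {\it On Heegaard Floer minimal knots in sutured manifolds}, arXiv:2505.19268.

\bibitem{Chen} Z. Chen, {\it Rationally null-homologous Floer simple knot}, arXiv:2611.12522.

\bibitem{EN} D. Eisenbud, W. Neumann, {\it Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton, 1985.

\bibitem{FJR} S. Friedl, A. Juh\'asz, J. Rasmussen, {\it The decategorification of sutured Floer homology}, J. Topol. 4 (2011).

\bibitem{Gabai} D. Gabai, {\it Foliations and the topology of $3$--manifolds}, J. Differential Geom. 18 (1983).

\bibitem{GL} J. Greene, J. Luecke, {\it Fibered simple knots}, preprint (2021).

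\bibitem{GW} J. E. Grigsby, S. Wehrli, {\it On the colored Jones polynomial, sutured Floer homology, and knot Floer homology}, Adv. Math. 223 (2010).

\bibitem{Hed} M. Hedden, {\it On Floer homology and the Berge conjecture on knots admitting lens space surgeries}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem{HW} M. Hedden, L. Watson, {\it On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018).

\bibitem{Jaco} W. Jaco, {\it Lectures on three-manifold topology}, CBMS Regional Conference Series 43, AMS, 1980.

\bibitem{Ju1} A. Juh\'asz, {\it Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem{Ju2} A. Juh\'asz, {\it Floer homology and surface decompositions}, Geom. Topol. 12 (2008).

\bibitem{Ju3} A. Juh\'asz, {\it The sutured Floer homology polytope and taut depth-one foliations}, Geom. Topol. 14 (2010).

\bibitem{LXZ} Z. Li, Y. Xie, B. Zhang, {\it On Floer minimal knots in sutured manifolds}, arXiv:2108.10933.

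\bibitem{MKS} W. Magnus, A. Karrass, D. Solitar, {\it Combinatorial group theory}, Interscience, 1966.

\bibitem{NiFibred} Y. Ni, {\it Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).

\bibitem{NiAction} Y. Ni, {\it Homological actions on sutured Floer homology}, arXiv:1010.2808. Statement numbers refer to the version of October 2010.

\bibitem{NiSphere} Y. Ni, {\it Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem{NW} Y. Ni, Z. Wu, {\it Heegaard Floer correction terms and rational genus bounds}, Adv. Math. 267 (2014).

\bibitem{OSzKnot} P. Ozsv\'ath, Z. Szab\'o, {\it Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OSzGenus} P. Ozsv\'ath, Z. Szab\'o, {\it Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{OSzRat} P. Ozsv\'ath, Z. Szab\'o, {\it Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

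\bibitem{Ras} J. Rasmussen, {\it Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{SS} M. Schmalian, S. Sivek, {\it Lens space surgeries on knots of small genus}, arXiv:2609.39260.

\bibitem{Tur} V. Turaev, {\it Torsions of $3$--dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\bibitem{Wal} F. Waldhausen, {\it Gruppen mit Zentrum und $3$--Mannigfaltigkeiten}, Topology 6 (1967).

\end{thebibliography}

\end{document}
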